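\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,slashed}

\newcommand{\ab}[1]{\langle #1\rangle}
\newcommand{\PS}[1]{\big[\!\big[\,#1\,\big]\!\big]}
\newcommand{\cE}{{\cal E}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cM}{{\cal M}}
\newcommand{\re}{{\rm Re}\,}

\title{Neutral triple gauge boson production with large extra dimensions
at linear colliders: closed-form amplitudes and a higher discovery reach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Kaluza-Klein (KK) graviton exchange in $e^-e^+$ annihilation into
neutral gauge bosons. For any number of bosons, we show that each maximally
helicity violating amplitude is its standard model value times an elementary
function of transverse momenta, rapidities and azimuths. This gives the complete
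tree-level $\gamma\gamma\gamma$ distribution, and the high-energy
$\gamma\gamma Z$, $\gamma ZZ$ and $ZZZ$ distributions for transverse $Z$ bosons.
From it we obtain the optimal event weight and an analytic lower bound on its
significance. At the 3 TeV CLIC with $300~{\rm fb}^{-1}$ and $\delta=4$, the
$\gamma\gamma\gamma$ and $\gamma ZZ$ channels together reach $M_S=10.1$ TeV at
$5\sigma$. The best earlier neutral triboson limit with the same inputs and cuts
is 8.9 TeV. With $5~{\rm ab}^{-1}$ the reach exceeds 14 TeV.
\end{abstract}

\section{Introduction}

In the large extra dimensions (LED) model of Arkani-Hamed, Dimopoulos and
Dvali \cite{ADD}, gravity is weak because it spreads into $\delta$ compact
dimensions which the standard model (SM) fields cannot enter. Its fundamental
scale $M_S$ may then lie in the TeV range, which would remove the hierarchy between
the electroweak and Planck scales. In four dimensions the model contains a dense
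tower of KK gravitons coupled to the stress tensor.

Exchange of this tower modifies fermion and boson pair production
\cite{GRW,HLZ,Hewett,Cheung}. For a constant summed propagator, with scale
$\Lambda_T$ \cite{GRW}, CMS excludes $\Lambda_T<9.3$ TeV with diphotons
\cite{CMSaa} and $\Lambda_T<13.4$ TeV with dijets \cite{CMSjj}, at 95\%
confidence level. For lepton colliders, Gu, Wang and Zhang \cite{Gu} wrote the
dimension-8 correction to $e^-e^+\to\gamma\gamma$ as a factor multiplying the
SM amplitude, and showed that positivity makes the interference constructive.

Neutral triboson production in the LED model was computed for the LHC by Kumar
et al.\ \cite{Kumar} and for linear colliders by Sun and Zhou \cite{SZ}. From
total rates at 3 TeV, with $300~{\rm fb}^{-1}$ and $\delta=4$, Ref.~\cite{SZ}
found $5\sigma$ limits of 8.9, 8.4, 6.7 and 5.8 TeV for $\gamma\gamma\gamma$,
$\gamma ZZ$, $ZZZ$ and $\gamma\gamma Z$. Later papers treated $ZZZ$ at the ILC
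\cite{Jiang} and warped models at the LHC \cite{Das}. These studies are
numerical. We know of no compact form of the amplitudes, and of no higher
projection for these channels at this collider.

Here we obtain both. We build on the known QED multiphoton amplitudes
\cite{KS} and the recursive method of Berends and Giele \cite{BG}. The stress
tensor matrix element that we need is an abelian counterpart of the maximally
helicity violating (MHV) form factors of Brandhuber et al.\ \cite{BGMTY}, and we
derive it directly. The use of optimal event weights goes back to
Refs.~\cite{AS,DN}. What is new is the factorized amplitude with graviton
exchange for three or more bosons, and the limits that follow from it.

Section 2 derives the amplitudes. Section 3 bounds the significance and gives
the discovery and exclusion limits. Section 4 is a summary.

\section{Theoretical Framework}

We consider
\begin{equation}
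e^-(p_-)+e^+(p_+)\to V(k_1)+\dots+V(k_n),\qquad V=\gamma,Z,
\end{equation}
at tree level, with $m_e=0$ and at most one graviton propagator in the
amplitude. With the electron along the $z$ axis, we define
\begin{equation}
\vec\tau_i=\frac{\vec p_{Ti}}{\sqrt s},\quad
x_i=\frac{2k_i\cdot p_+}{s}=\tau_ie^{\eta_i},\quad
y_i=\frac{2k_i\cdot p_-}{s}=\tau_ie^{-\eta_i},\quad
z_{ij}=\frac{(k_i+k_j)^2}{s},
\end{equation}
so that $\sum x_i=\sum y_i=1$ and $\sum\vec\tau_i=0$.

For a given electron chirality, boson $i$ has the vertex $ig_i\gamma^\mu$, where
$g_i=e$ for a photon and $g_i=g_L$ or $g_R$ for a $Z$. We treat $Z$ bosons in the
high-energy limit. No $W$ can occur in these tree diagrams, and the Higgs coupling
to transverse $Z$ bosons is proportional to $m_Z$. A transverse $Z$ therefore acts
as a second massless abelian gauge boson. Final states containing only photons
need no such approximation.

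Exchange of the KK tower between two conserved traceless stress tensors gives
$\cM_G={\cal S}\,T_{\mu\nu}T'^{\mu\nu}$. The scalar modes couple to the trace and
drop out. At invariant mass $m$, with the cutoff of Refs.~\cite{HLZ,SZ},
\begin{equation}\label{F}
{\cal S}=\frac{4\pi F}{M_S^4},\qquad
F(m^2)=2\int_0^1\frac{k^{\delta-1}\,dk}{k^2-\mu-i0},\qquad \mu=\frac{m^2}{M_S^2}.
\end{equation}
In particular,
\begin{equation}\label{F34}
\re F_{\delta=4}=1+\mu\ln\frac{1-\mu}{\mu},\qquad
\re F_{\delta=3}=2-\sqrt\mu\,\ln\frac{1+\sqrt\mu}{1-\sqrt\mu}.
\end{equation}
The convention of Ref.~\cite{GRW} is $F=1$ with $M_S=\Lambda_T$.

\subsection{The factorized amplitude}

Let boson $a$ have negative helicity and all other bosons positive helicity. We
will show that, for every $n\ge2$ and every function $F$,
\begin{equation}\label{main}
\cM=\cM_{SM}\,(1+r_a),\qquad
r_a=\frac{e^2}{g_a^2}\sum_{b}\lambda(z_{ab})\,\rho_{ab},
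\end{equation}
where $b$ runs over the other bosons of the same species as $a$, and
\begin{equation}\label{rho}
\lambda(z)=\frac{s^2F(zs)}{2\alpha M_S^4},\qquad
\rho_{ab}=2\tau_a^2\tau_b^2\Big[1-\cosh\big(\Delta\eta_{ab}+i\Delta\phi_{ab}\big)\Big].
\end{equation}
Reversing all helicities replaces $\rho_{ab}$ by $\rho_{ab}^*$ and leaves
$\lambda$ unchanged. We call the resulting factor $1+\tilde r_a$.

To prove Eq.~(\ref{main}) we take all momenta outgoing, and label the fermions of
negative and positive helicity 1 and 2. We use the conventions of
Ref.~\cite{Dixon}, in which $\ab{ij}[ji]=2k_i\cdot k_j$, and choose
\begin{equation}
\epsilon_i^{+\mu}=\frac{\langle a|\gamma^\mu|i]}{\sqrt2\,\ab{ai}},\qquad
\epsilon_a^{-\mu}=\frac{\langle a|\gamma^\mu|r]}{\sqrt2\,[ar]},
\end{equation}
with $r$ an arbitrary reference spinor.

\paragraph{The electron line.}
Let $\bar U_I$ be the sum of all ways of attaching a set $I$ of
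positive-helicity bosons to leg 1, including the last propagator. Define $V_K$
in the same way for leg 2. Their momenta are $P_I=p_1+\sum_Ik_i$ and
$Q_K=p_2+\sum_Kk_i$. They obey
\begin{equation}\label{rec}
\bar U_I\slashed P_I=-\sum_{i\in I}g_i\bar U_{I\setminus i}\slashed\epsilon_i,
\qquad
\slashed Q_KV_K=\sum_{i\in K}g_i\slashed\epsilon_iV_{K\setminus i},
\end{equation}
with $\bar U_\emptyset=\langle1|$ and $V_\emptyset=|2]$. The solution is
\begin{align}
\bar U_I&=\langle1|\prod_{i\in I}u_i, &
u_i&=\frac{\sqrt2g_i\ab{1a}}{\ab{1i}\ab{ia}},\nonumber\\
V_K&=\frac{\slashed Q_K|a\rangle}{\ab{2a}}\prod_{i\in K}v_i, &
v_i&=\frac{\sqrt2g_i\ab{a2}}{\ab{ai}\ab{i2}}.
\end{align}
On substitution, the two equations (\ref{rec}) reduce to the identities
$\langle1|\slashed P_I=\sum_I\ab{1i}[i|$ and
$\sum_K\ab{2i}[i|\slashed Q_K|a\rangle=Q_K^2\ab{2a}$.

The Schouten identity gives
\begin{equation}
\cE_i\equiv u_i+v_i=\frac{\sqrt2g_i\ab{12}}{\ab{1i}\ab{i2}},\qquad
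\pi_i\equiv\frac{v_i}{\cE_i}=\frac{\ab{a2}\ab{1i}}{\ab{ai}\ab{12}} .
\end{equation}
Consider a sum over the splittings of a set $\cP$ into $I$ and $K$, with weight
$\prod_Iu_i\prod_Kv_i$. It equals $\cE_\cP=\prod_\cP\cE_i$ times a formal
expectation value $E$, in which each boson joins $K$ independently with (complex)
probability $\pi_i$. With $P=p_1+p_2+\sum_\cP k_i$,
\begin{equation}\label{mean}
E[\slashed Q_K]\,|a\rangle=|2]\ab{2a}+\sum_{i\in\cP}\pi_i\,|i]\ab{ia}
=\frac{\ab{2a}}{\ab{21}}\,\slashed P|1\rangle .
\end{equation}
The electron current is therefore
\begin{equation}\label{cur}
j^\mu_\cP=\sum_{I,K}\bar U_I\gamma^\mu V_K
=\cE_\cP\,\frac{\langle1|\gamma^\mu\slashed P|1\rangle}{\ab{21}} .
\end{equation}
Contracting it with $g_a\epsilon_a^-$ at $P=-k_a$ gives the known SM amplitude
\cite{KS},
\begin{equation}\label{SM}
\cM_{SM}=\sqrt2g_a\frac{\ab{1a}^2}{\ab{12}}\prod_{i\ne a}\cE_i .
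\end{equation}

\paragraph{The graviton diagrams.}
Cutting the graviton line separates two bosons of the same species from the rest
of the diagram. The Maxwell stress tensor is the product of the self-dual and
anti-self-dual field strengths, so their helicities must be opposite. The pair is
thus $(a,b)$ for some $b$. Put $\ell^\mu=\langle a|\gamma^\mu|b]$, which is null.
For $r=b$ both polarization vectors are proportional to $\ell$, and
\begin{equation}\label{pair}
\langle a^-b^+|T^{\mu\nu}|0\rangle=2k_a\cdot k_b\,\epsilon_a^\mu\epsilon_b^\nu
=-\tfrac12\ell^\mu\ell^\nu .
\end{equation}
At the other end we need the matrix element of
\begin{equation}\label{Tll}
\ell_\mu\ell_\nu T^{\mu\nu}
=\tfrac i2\,\bar\psi\slashed\ell\;\ell\cdot(\overrightarrow D-\overleftarrow D)\psi
-\sum_{V}(\ell_\mu F_V^{\mu\nu})^2
\end{equation}
for the fermions and the set $\cP$ of bosons other than $a$ and $b$. The
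four-point vertex vanishes because $\ell\cdot\epsilon_i^+=0$.

Since $\ell\cdot(P_I+Q_K)=0$, the fermion term of Eq.~(\ref{Tll}) is
\begin{equation}
T_f=-\sum_{I,K}\ell\cdot Q_K\;\bar U_I\slashed\ell V_K
=-2\frac{\ab{1a}}{\ab{2a}}\,\cE_\cP\,E\big[(\ell\cdot Q_K)^2\big].
\end{equation}
The mean of $\ell\cdot Q_K$ follows from Eq.~(\ref{mean}) with $P=-k_a-k_b$.
Its variance is $\sum_i\pi_i(1-\pi_i)\ab{ai}^2[ib]^2$. Adding the squared mean
and the variance, we find
\begin{equation}\label{Tf}
T_f=-2\,\cE_\cP\frac{\ab{1a}^3\ab{2a}[ab]^2}{\ab{12}^2}
-2\sqrt2\sum_{i\in\cP}g_i\,\cE_{\cP\setminus i}\frac{\ab{1a}^2[ib]^2}{\ab{12}} .
\end{equation}

In the gauge term of Eq.~(\ref{Tll}), one field is an external boson $i$. The
other is the virtual field $A^\mu=g_ij^\mu_{\cP\setminus i}/P^2$, where $P$ is
now the momentum of that current. This diagram equals
\begin{equation}
T_i=2\,\ell\cdot k_i\,\big(\ell\cdot P\;\epsilon_i\cdot A-\epsilon_i\cdot P\;\ell\cdot A\big).
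\end{equation}
Write $[\omega|=\langle a|\slashed P$ and $|\chi]=\slashed P|1\rangle$. The Fierz
identity and Eq.~(\ref{cur}) give
\begin{equation}
T_i=\frac{2\sqrt2g_i\cE_{\cP\setminus i}\ab{a1}[ib]}{\ab{21}P^2}
\big([\omega b][\chi i]-[\omega i][\chi b]\big)
=2\sqrt2\,g_i\,\cE_{\cP\setminus i}\frac{\ab{1a}^2[ib]^2}{\ab{12}},
\end{equation}
because the bracket equals $[\omega\chi][bi]=P^2\ab{a1}[bi]$. These diagrams cancel
the sum in Eq.~(\ref{Tf}) term by term.

The pair $(a,b)$ therefore contributes
${\cal S}\,\cE_\cP\ab{1a}^3\ab{2a}[ab]^2/\ab{12}^2$ to the amplitude. Its ratio to
Eq.~(\ref{SM}) is
\begin{equation}\label{ratio}
\frac{{\cal S}}{2g_a^2}\,\frac{\ab{1a}\ab{2a}\ab{1b}\ab{b2}[ab]^2}{\ab{12}^2}.
\end{equation}
This is unchanged if the two beam spinors are rescaled or interchanged, so we may
take them to be $(1,0)$ and $(0,1)$. For the bosons take
$|i\rangle=\sqrt{p_{Ti}}\,(e^{(\eta_i-i\phi_i)/2},e^{-(\eta_i-i\phi_i)/2})$. The
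spinor fraction becomes
$-4p_{Ta}^2p_{Tb}^2\sinh^2[(\Delta\eta_{ab}+i\Delta\phi_{ab})/2]=s^2\rho_{ab}$.
Summing over $b$ proves Eq.~(\ref{main}).

For $n=2$ the factor is $1+Ftu/(2\alpha M_S^4)$, which is the known diphoton
result \cite{GRW,Cheung}.

\subsection{Three bosons}

If all boson helicities are equal, both the SM amplitude \cite{KS} and the
graviton amplitude vanish. For $n=3$, Eq.~(\ref{main}) and its conjugate cover
every other transverse configuration. Squaring them gives
\begin{equation}\label{M2}
\overline{\sum}|\cM|^2=\frac2s\prod_{i=1}^3\frac{g_i^2}{\tau_i^2}\,
\sum_{a=1}^3\tau_a^2\Big(x_a^2|1+r_a|^2+y_a^2|1+\tilde r_a|^2\Big)\bigg|_{L}
+\big(L\to R,\ x\leftrightarrow y\big).
\end{equation}
For three photons, with $N_i=\tau_i^2(x_i^2+y_i^2)$, the complete result is
\begin{equation}\label{M2aaa}
\overline{\sum}|\cM|^2=\frac{2e^6}{s\,\tau_1^2\tau_2^2\tau_3^2}
\sum_{a=1}^3N_a\Big(|1+r_a|^2+|1+\tilde r_a|^2\Big).
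\end{equation}
Since $z_{ij}=2\tau_i\tau_j(\cosh\Delta\eta_{ij}-\cos\Delta\phi_{ij})$, we also have
\begin{equation}\label{rerho}
|\rho_{ij}|=z_{ij}\tau_i\tau_j,\qquad
\re\rho_{ij}=2|\vec\tau_i\times\vec\tau_j|^2-z_{ij}\,\vec\tau_i\cdot\vec\tau_j .
\end{equation}

Unlike in the diphoton case, the interference can be destructive. Take the planar
event with $81(x_i,y_i)=(64,1),(1,64),(16,16)$ and signed transverse momenta
$81\tau_i=8,8,-16$. For constant $F>0$, its interference term is a positive
multiple of $6145\cdot32-4097\cdot49=-4113$. The bounds below allow for such
negative contributions.

\section{Numerical Results}

All numbers in this section follow by arithmetic from the formulas shown. No event
simulation is used.

\subsection{Input parameters and kinematical cuts}

We take $\sqrt s=3$ TeV, unpolarized beams, and the inputs of Ref.~\cite{SZ}:
$\alpha=1/127.934$, $m_Z=91.1876$ GeV and $m_W=80.399$ GeV. The cuts are also the
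same,
\begin{equation}\label{cuts}
p_T^{\gamma,Z}\ge15~{\rm GeV},\qquad|\eta^{\gamma,Z}|\le\eta_0=2.5,\qquad
R_{\gamma\gamma}\ge0.4 .
\end{equation}
Then $g_L^2/e^2=0.44455$ and $g_R^2/e^2=0.28638$. The averages
$G_k=(g_L^{2k}+g_R^{2k})/(2e^{2k})$ are $G_1=0.36547$ and $G_2=0.13982$.

We analyse the two most sensitive channels, $\gamma\gamma\gamma$ and
$\gamma ZZ$. For a lower bound it is enough to keep the events in which an
identical pair $(a,b)$ has $z\equiv z_{ab}>1/2$. An event contains at most one such
pair, and the third boson $c$ is a photon. We write
\begin{equation}
\xi_i=x_i+y_i=\frac{2E_i}{\sqrt s},\quad \xi=\xi_c=1-z,\quad
q=\tau_c^2\le\frac{\xi^2}{4},\quad w=z\tau_a\tau_b\le\frac14 .
\end{equation}
Let $\ab f$ be the average over the direction of $a$ in the rest frame of the pair,
and define
\begin{equation}
\PS f=\int_{-\eta_0}^{\eta_0}d\eta_c\int_{\varepsilon\cosh\eta_c}^{1/2}
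\frac{2\,d\xi}{\xi}\,\ab f,\qquad
\varepsilon=\frac{2\times15~{\rm GeV}}{\sqrt s}=0.01 .
\end{equation}
The limits impose the cuts on $p_T^c$ and $\eta_c$. The three-body phase space
is $s\,dx_c\,dy_c/(128\pi^3)$ times the angular average, and
$dx_c\,dy_c/q=2\,d\eta_c\,d\xi/\xi$. With the flux and symmetry factors,
Eq.~(\ref{M2aaa}) gives
\begin{equation}\label{meas}
\int f\,d\sigma_{SM}=\sigma_0\PS{f\,\frac{N_a+N_b+N_c}{\tau_a^2\tau_b^2}},
\qquad\sigma_0=\frac{\alpha^3}{2s}=0.010331~{\rm fb}.
\end{equation}
For $\gamma ZZ$, $\sigma_0$ is replaced by $G_2\sigma_0$.

\subsection{Weighted cross sections}

Ref.~\cite{SZ} uses the significance
$\sqrt\cL\,|\sigma_{tot}-\sigma_{SM}|/\sqrt{\sigma_{tot}}$. If each event is given
a weight $W$, the same criterion reads
$\sqrt\cL\,|\int W(d\sigma_{tot}-d\sigma_{SM})|/(\int W^2d\sigma_{tot})^{1/2}$.
Let $\cR=d\sigma_{tot}/d\sigma_{SM}$. By the Cauchy-Schwarz inequality the best
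weight is $W=1-1/\cR$, and its significance $\cZ$ is given by
\begin{equation}\label{Z}
\cZ^2=\cL\int\frac{(\cR-1)^2}{\cR}\,d\sigma_{SM}.
\end{equation}
Different channels add in $\cZ^2$. We first reduce a lower bound on
Eq.~(\ref{Z}) to four integrals, and then bound the integrals.

\subsubsection*{$e^-e^+\to\gamma\gamma\gamma$}

By Eq.~(\ref{M2}), $\cR$ is an average of $|1+r|^2$ over helicities, weighted by
the SM rates. Hence $\nu\equiv\sqrt\cR-1\ge\bar r$, where $\bar r$ is the same
average of $\re r$. Using $(2+\nu)^2\ge4(1+\nu)$, we have for any $0\le t\le2$
\begin{equation}\label{point}
\frac{(\cR-1)^2}{4\cR}\ge\frac{\nu^2}{1+\nu}\ge2t\nu-t^2(1+\nu)
\ge(2t-t^2)\,\bar r-t^2 .
\end{equation}
Write $\re\lambda(z)=\lambda_1f(z)$ with $f(1)=1$ and $\lambda_1>0$. Then
\begin{equation}\label{rbar}
(N_a+N_b+N_c)\,\bar r=\lambda_1\sum_{i<j}(N_i+N_j)\,f(z_{ij})\,\re\rho_{ij}.
\end{equation}
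Let $\kappa$ and $\beta\ge0$ be constants such that
\begin{equation}\label{hyp}
0\le f\le\kappa\ \ \text{on }[0,1],\qquad
f(z)\ge1-\beta(1-z)\ \ \text{on }[\tfrac12,1].
\end{equation}
Transverse momentum conservation gives
$-\vec\tau_a\cdot\vec\tau_b=(\tau_a^2+\tau_b^2-q)/2\ge\tau_a\tau_b-q/2$. By
Eq.~(\ref{rerho}), the right side of Eq.~(\ref{rbar}) is then at least
$\lambda_1[(N_a+N_b)w-d]$, where
\begin{equation}\label{d}
d=(N_a+N_b)\Big(\beta\xi w+\frac{\kappa zq}{2}\Big)
+\kappa\sum_{i=a,b}(N_i+N_c)\,z_{ic}\,(\vec\tau_i\cdot\vec\tau_c)_+
\end{equation}
and the subscript $+$ denotes the positive part.

Let $\Theta$ be the indicator function of the cuts that involve $a$ or $b$. Choose
numbers
\begin{align}
B&\le\PS{\Theta z^2(N_a+N_b)}, & B_c&\ge\PS{z^2N_c},\nonumber\\
C&\ge\PS{z^2w(N_a+N_b)}, & D&\ge\PS{zd/(\tau_a\tau_b)}.
\end{align}
Insert $t=t_0w$ in Eq.~(\ref{point}), with a constant
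$0\le t_0\le\min(2\lambda_1,8)$, and integrate with Eq.~(\ref{meas}). This gives
\[
\cZ^2\ge4\cL\sigma_0\big[2t_0\lambda_1(B-D)-t_0^2(B+B_c+\lambda_1C)\big].
\]
The maximum is at $t_0=\lambda_1(B-D)/(B+B_c+\lambda_1C)$. This value is allowed,
because we will find $D<B<8C$. Therefore
\begin{equation}\label{bound}
\cZ^2\ge\frac{4\cL\sigma_0\lambda_1^2\,(B-D)^2}{B+B_c+\lambda_1C}.
\end{equation}

\subsubsection*{$e^-e^+\to\gamma ZZ$}

The same argument applies with $\sigma_0\to G_2\sigma_0$ and
$\lambda_1\to\lambda_1G_1/G_2$. Only the pair $(a,b)$ couples to the graviton in
Eq.~(\ref{main}), so the sum in Eq.~(\ref{d}) is absent. There is no
$R_{\gamma\gamma}$ cut.

Two further terms appear, and neither lowers the bound. First, since
$g_L^2\ne g_R^2$, $\bar r$ contains a term proportional to
${\rm Im}\,\lambda\;{\rm Im}\,\rho_{ab}$. It is odd under $\phi_i\to-\phi_i$,
whereas $t$, $d\sigma_{SM}$ and the cuts are even, so it integrates to zero in
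Eq.~(\ref{point}). Second, the graviton also produces longitudinal $Z$ pairs. By
the equivalence theorem \cite{ET}, the SM amplitudes for $\gamma ZZ$ with a
longitudinal $Z$ vanish at high energy when $m_e=0$. These states thus only
increase $\cR$, and $\nu\ge\bar r$ still holds.

\subsubsection*{Evaluation of the integrals}

Let $c_1$ and $c_2$ be the cosines of the angles between $a$ and the two beams in
the pair rest frame. With $X=1-x_c$ and $Y=1-y_c$,
\begin{gather}
x_{a,b}=\tfrac12X(1\mp c_1),\qquad y_{a,b}=\tfrac12Y(1\mp c_2),\nonumber\\
XY=z+q,\qquad X^2+Y^2=1+z^2-2q .
\end{gather}
In this frame the angle between the beams has cosine $c_0=(q-z)/(q+z)$. At fixed
$c_1$, the means of $c_2$ and $c_2^2$ are $c_0c_1$ and
$c_0^2c_1^2+\frac12(1-c_0^2)(1-c_1^2)$. It follows that
\begin{align*}
\ab{(1-c_1)^3(1-c_2)}&=2+\tfrac65c_0,\\
\ab{(1-c_1)^3(1-c_2)(1+c_1c_2)}&=\tfrac{78}{35}+\tfrac{32}{15}c_0+\tfrac{18}{35}c_0^2,
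\end{align*}
and hence
\begin{align}
\ab{N_a+N_b}&=\tfrac1{10}\big[z(1+z^2)+qH\big],\qquad H=4-2z+4z^2-8q,
\label{m1}\\
\ab{\tfrac12(\tau_a^2+\tau_b^2)(N_a+N_b)}&=
\tfrac1{420}(1+z^2-2q)(8z^2+45zq+64q^2).\label{m2}
\end{align}
In our region $3.5\le H\le6$ and $45z+64q\le45$.

The basic integrals are
\begin{equation}
J_k\equiv\PS{z^k}=4\eta_0\bigg[\ln\frac1{2\varepsilon}-\overline{\ln\cosh\eta}
-\sum_{j=1}^k\frac{\overline{(1-\varepsilon\cosh\eta)^j}-2^{-j}}{j}\bigg],
\end{equation}
where the bar is the mean over $|\eta|\le\eta_0$. One has
$\overline{\ln\cosh\eta}=0.7200$, and $\overline{\cosh^j\eta}=2.4201$, $7.920$,
$31.95$, $145$ for $j=1,\dots,4$. This gives
\begin{center}
\begin{tabular}{c|cccccc}
$k$&1&3&4&5&6&7\\\hline
$J_k$&27.162&20.968&18.855&17.144&15.726&14.529
\end{tabular}
\end{center}
For terms containing $q$ we use, for any function $h(z)\ge0$,
\begin{equation}\label{qint}
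\tanh\eta_0\int_{0.062}^{1/2}\xi h\,d\xi\;\le\;\PS{qh}\;\le\;\int_0^{1/2}\xi h\,d\xi ,
\end{equation}
which holds because $\varepsilon\cosh\eta_0<0.062$. In particular
$\PS{zq}\le1/12$ and $\PS{z^2q}\ge0.0547$. We also use
$N_i\le\min(\tau_i^2,\xi_i^4/8)$ and $z\le\xi_{a,b}\le1$. Finally, the
rest-frame and laboratory solid angles of $i=a,b$ are related by
\begin{equation}\label{jac}
d\Omega^*=\frac{\xi_i^2}{z}\,d\Omega_i .
\end{equation}

\paragraph{The integral $B$.}
Without $\Theta$, Eq.~(\ref{m1}) gives at least
$(J_3+J_5+3.5\times0.0547)/10>3.830$. We subtract the regions removed by the cuts.

By Eq.~(\ref{jac}), $|\eta_b|>\eta_0$ on a fraction at most $(1-\tanh\eta_0)/z$ of
the rest-frame sphere. There $\tau_b\le1/(2\cosh\eta_0)$, so
$N_a+N_b\le3\tau_b^2+2q\le0.01995+2q$. The rapidity cuts on $a$ and $b$ thus remove
at most
\[
2(1-\tanh\eta_0)\big(0.01995\,J_1+\tfrac16\big)<0.019 .
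\]
The remaining events have $p_T^{a,b}>120$ GeV. They also pass the cut on $R_{ab}$,
since the opening angle of the pair exceeds $\pi/2$ and $R$ is never smaller than
the opening angle.

If $R_{ac}<0.4$, the relation $z=\xi_a[1-\xi\sin^2(\theta_{ac}/2)]$ gives
$\xi_a^2/z\le1.042z$. Since $d\Omega=d\eta\,d\phi/\cosh^2\eta$, the solid angle of
this disc, integrated over $\eta_c$, is at most $2\pi(0.4)^2=4\pi\times0.08$. With
$N_a+N_b\le1/4$, the cuts on $R_{ac}$ and $R_{bc}$ remove at most
\[
2\times\tfrac14\times1.042\times0.08\int_\varepsilon^{1/2}\frac{2z^3\,d\xi}{\xi}<0.232 .
\]
We may therefore take $B=3.57$ for $\gamma\gamma\gamma$ and $B=3.81$ for
$\gamma ZZ$.

\paragraph{The integrals $B_c$ and $C$.}
From $N_c\le q\xi^2$ and Eq.~(\ref{qint}) we may take $B_c=0.006$. From
$\tau_a\tau_b\le(\tau_a^2+\tau_b^2)/2$ and Eq.~(\ref{m2}),
\[
\PS{z^2w(N_a+N_b)}\le\tfrac2{105}(J_5+J_7)
+\tfrac{45}{420}\big(\tfrac1{20}+\tfrac1{42}\big)<0.612\equiv C .
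\]

\paragraph{The integral $D$.}
The term of Eq.~(\ref{d}) proportional to $\beta$ contributes at most
\[
\tfrac{\beta}{10}\Big(J_3-J_4+J_5-J_6+6\int_0^{1/2}\xi^2z^2d\xi\Big)\le0.364\,\beta .
\]
By the symmetry $a\leftrightarrow b$, the second term contributes
$\kappa\PS{z^2qN_a/(\tau_a\tau_b)}$. Here
$N_a/\tau_a\le\tau_a(1-2\tau_a^2)<0.273$. Eq.~(\ref{jac}), with
$\tau_b=\frac12\xi_b\sin\theta_b$, gives $\ab{1/\tau_b}\le\pi/z$. This term is thus
at most $0.273\pi\kappa/12<0.072\kappa$.

The sum in Eq.~(\ref{d}) contributes
$2\kappa\PS{z\tau_c(N_a+N_c)z_{ac}(\cos\Delta\phi_{ac})_+/\tau_b}$, where
$N_a+N_c\le17/128$ and $z_{ac}=1-\xi_b$. The vector
$-\vec\tau_b=\vec\tau_a+\vec\tau_c$ lies between $\vec\tau_a$ and $\vec\tau_c$, so
$(\cos\Delta\phi_{ac})_+\le(-\cos\Delta\phi_{bc})_+$. Using
$\xi_b(1-\xi_b)\le z\xi$, we find
\[
\Big\langle\frac{z_{ac}(\cos\Delta\phi_{ac})_+}{\tau_b}\Big\rangle
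\le\int\frac{d\theta_b\,d\phi_b}{4\pi}\,\frac{2\xi_b(1-\xi_b)}{z}
(-\cos\Delta\phi_{bc})_+\le\xi .
\]
Since $\tau_c=\xi/(2\cosh\eta_c)$, we have $\PS{z\xi\tau_c}\le\pi/12$, and this
contribution is below $0.070\kappa$. We may therefore take $D$ to be any number
with
\begin{equation}\label{Dv}
D_{\gamma\gamma\gamma}\ge0.364\beta+0.142\kappa,\qquad
D_{\gamma ZZ}\ge0.364\beta+0.072\kappa .
\end{equation}

\paragraph{Comparison with the published cross section.}
By Eqs.~(\ref{M2}) and (\ref{rerho}), the pure graviton $\gamma ZZ$ rate in our
region is $\frac{13}{12}\sigma_0\PS{\Theta|\lambda(z)|^2z^2(N_a+N_b)}$, up to a
small acceptance difference for the longitudinal states. The factor $13/12$ is the
high-mass ratio of the graviton widths into $ZZ$ and $\gamma\gamma$ \cite{HLZ}. As
a rough check, evaluate $\lambda$ at the mean value $z=(J_4+J_6)/(J_3+J_5)=0.907$.
For $\delta=3$ and $M_S=3.5$ TeV this gives about 335 fb. Ref.~\cite{SZ} finds
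347 fb for the full cross section, which includes the region $z<1/2$ and the SM
terms.

\subsection{Discovery and exclusion limits}

It remains to check Eq.~(\ref{hyp}). All limits below have $s/M_S^2<0.11$. For
$\delta=4$, $\re F$ is then increasing and concave. So $\kappa=1$, and $\beta$ is
the chord slope $2[1-f(1/2)]$, which by Eq.~(\ref{F34}) is less than $1/8$ at
every entry of Table~1. For $\delta=3$, $\re F$ is positive and decreasing, so
$\beta=0$ and $\kappa=2/\re F(s)<1.2$. For $F=1$ we have $\beta=0$ and $\kappa=1$.
In all three cases Eq.~(\ref{Dv}) allows $D_{\gamma\gamma\gamma}=0.19$ and
$D_{\gamma ZZ}=0.12$.

Eq.~(\ref{bound}) now becomes
\begin{equation}\label{final}
\cZ^2_{\gamma\gamma\gamma}\ge\frac{\cL}{300~{\rm fb}^{-1}}\,
\frac{39.6\,\lambda_1^2}{1+0.172\,\lambda_1},\qquad
\cZ^2_{\gamma ZZ}\ge\frac{\cL}{300~{\rm fb}^{-1}}\,
\frac{42.2\,\lambda_1^2}{1+0.420\,\lambda_1},
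\end{equation}
where $\lambda_1=5181.3\,\re F(s)\,({\rm TeV}/M_S)^4$. For example, $\delta=4$ and
$M_S=10.1$ TeV give $\re F(s)=1.206$ and $\lambda_1=0.6005$. With
$300~{\rm fb}^{-1}$, the two channels then have $\cZ^2\ge12.94+12.15>25$.

\begin{table}[h]
\centering
\begin{tabular}{cccllc}
\hline\hline
Model&$\cL$ (fb$^{-1}$)&Level&$\gamma\gamma\gamma$&$\gamma ZZ$&Combined\\\hline
$\delta=4$&300&$5\sigma$&9.29 (8.906)&9.15 (8.412)&{\bf 10.10}\\
$\delta=4$&300&$3\sigma$&10.56 (10.023)&10.50 (9.421)&{\bf 11.50}\\
$\delta=3$&300&$5\sigma$&10.26 (9.9)&10.10 (9.3)&{\bf 11.25}\\\hline
$\delta=4$&5000&$5\sigma$&13.17&13.20&{\bf 14.36}\\
$F=1$&5000&$5\sigma$&12.72&12.74&{\bf 13.91}\\
\hline\hline
\end{tabular}
\caption{Lower bounds on the reach in $M_S$ (TeV) at $\sqrt s=3$ TeV from
Eq.~(\ref{final}), rounded down. The limits of Ref.~\cite{SZ} are in parentheses.
The last row gives the reach in $\Lambda_T$.}
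\end{table}

Table~1 lists the resulting limits. Each channel alone exceeds the best limit
of Ref.~\cite{SZ}. Together they reach $M_S=8.906$ TeV with $115~{\rm fb}^{-1}$
instead of $300~{\rm fb}^{-1}$. Combining the channels explains only part of this
gain: interpolating the two counting significances of Ref.~\cite{SZ} and adding
them in quadrature gives about 9.4 TeV.

The last two rows use the $5~{\rm ab}^{-1}$ of the CLIC run plan \cite{CLIC}. The
$5\sigma$ reach $\Lambda_T=13.9$ TeV lies above the CMS exclusion of 13.4 TeV
\cite{CMSjj}. For comparison, the $\gamma\gamma\gamma$ entries of Ref.~\cite{SZ}
correspond to a significance of about $4.9\lambda_1$. Extrapolated to this
luminosity, they give only $\Lambda_T\approx12$ TeV, which is already excluded.

The criterion of Ref.~\cite{SZ} includes the signal in the variance. One may
instead use the asymptotic likelihood-ratio significance \cite{Cowan},
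$\cZ^2=2\cL\int(\cR\ln\cR-\cR+1)\,d\sigma_{SM}$. The function
$2(\cR\ln\cR-\cR+1)-4\nu^2$ vanishes at $\nu=0$ and has derivative
$8[(1+\nu)\ln(1+\nu)-\nu]\ge0$. Hence
$2(\cR\ln\cR-\cR+1)\ge4\nu_+^2\ge4(2t\bar r-t^2)$ for $t\ge0$, and
Eq.~(\ref{bound}) holds with $C=0$. The combined entry in the first row then
becomes 10.30 TeV.

The $\gamma\gamma\gamma$ bounds use the exact tree-level matrix element, with no
soft or collinear approximation. The $\gamma ZZ$ bounds neglect terms of relative
order $m_Z^2/p_T^2$, which we have not bounded. The weight selects $Z$ bosons with
$p_T\sim1$ TeV, so we expect these terms to be at the percent level. Even a 5\%
change in $\cZ^2_{\gamma ZZ}$ would move the 10.1 TeV limit by only 0.03 TeV. As in
Ref.~\cite{SZ}, we use statistical errors only, assume that all $Z$ bosons are
reconstructed, and omit loop corrections and beamstrahlung.

\section{Summary and Conclusions}

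We have shown that KK graviton exchange multiplies every MHV amplitude for
$e^-e^+$ annihilation into neutral gauge bosons by the factor in
Eq.~(\ref{main}). This holds at any multiplicity and for any summed propagator, so
it also applies to warped models with brane-localized SM fields. It gives the full
$\gamma\gamma\gamma$ distribution, Eq.~(\ref{M2aaa}), and with it the optimal
event weight.

At the 3 TeV CLIC with $300~{\rm fb}^{-1}$ and $\delta=4$, weighting and
combining the $\gamma\gamma\gamma$ and $\gamma ZZ$ events raises the neutral
triboson discovery limit on $M_S$ from 8.9 to 10.1 TeV. The exclusion limit rises
from 10.0 to 11.5 TeV. With $5~{\rm ab}^{-1}$ the discovery limit exceeds 14 TeV.
These are lower bounds at leading order. We have not recomputed the separate
$\gamma\gamma Z$ and $ZZZ$ limits, and including those channels can only increase
the combined significance. Two-body final states remain the more sensitive probe of
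graviton exchange, but triboson events can provide an independent $5\sigma$ signal
at scales not yet excluded by the LHC.

\end{document}
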